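# Rigorous phase diagram and density decay of the reaction–diffusion model 2A → 3A, 2A → ∅

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional pair contact process with diffusion is analysed without closure approximations or numerical input. It is proved to have an active and an inactive phase for every diffusion constant $0<d<1$. As $d\to1$ the transition lies below the mean-field value $p=1/3$ at a distance of exact order $(1-d)^{1/2}$, as predicted by Park. In the inactive region treated here the density is of order $t^{-1/2}$. For $1/3\le p<1$ its amplitude is expressed exactly through the fate of a single pair, and it is strictly larger than for pure annihilation. In the active region the gap is exponentially small in the chain length. The universality class of the transition is not determined.

## I. Introduction

Most of what is known about absorbing phase transitions in one dimension comes from simulation and field theory. Proofs usually need attractiveness, meaning that adding a particle never reduces the later population. Pair annihilation destroys this property.

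A prominent example is the pair contact process with diffusion (PCPD). Hard-core particles hop on a chain, and two neighbours can annihilate or create a third particle. For a bosonic version, Howard and Täuber [1] predicted a decay $t^{-1/2}$ in the inactive phase. Carlon, Henkel and Schollwöck [2] obtained the phase diagram of the hard-core model from the density matrix renormalization group. Their critical line $p_c(d)$ ends at the mean-field point $p=1/3$, $d=1$. The critical exponents remain disputed [3–5]. Park [5] simulated the critical line up to $d=0.99$ and argued that the crossover exponent at $d=1$ is exactly 2.

The closest rigorous results concern attractive models. Sturm and Swart [6] proved a phase transition for cooperative branching with coalescence, with bounds of order $t^{-1/2}$ at small branching rates. Models with fast diffusion and spontaneous death were treated by Durrett and Neuhauser [7] and recently by Durrett [8]. Konno [9] found the order of the critical shift for the contact process with fast diffusion. We know of no earlier proof that the PCPD has an active phase with $p,d>0$.

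Here we establish both phases for all $0<d<1$, prove Park's exponent without logarithmic corrections, and determine the decay amplitude for $p\ge1/3$.

Section II defines the model and states the results. Section III derives a mixing estimate used in both phases. Section IV treats the two phases and the gap, and Section V is a discussion. The longer estimates are in the appendices.

## II. The model

The rates are those of Ref. [2], with $0<d<1$ and $0\le p<1$:

$$
AA\emptyset,\ \emptyset AA\to AAA:\ \tfrac12(1-p)(1-d),\qquad AA\to\emptyset\emptyset:\ p(1-d),\qquad A\emptyset\leftrightarrow\emptyset A:\ d. \tag{1}
$$

Let $n(t)$ be the density on $\mathbb Z$, for any translation-invariant initial distribution that gives probability zero to the empty lattice. Let $\Gamma$ be the gap above the two absorbing states of an open chain of $L$ sites. There are absolute constants $c_*,C_*>0$ for which the following holds.

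**(A) Inactive phase.** Suppose that

$$
1-3p\le c_*\sqrt{1-d}\qquad\text{or}\qquad(1-3p)\,[2d+(1-d)(1+3p)]<(1-d)(1-p)^2 . \tag{2}
$$

Then the empty lattice is the only translation-invariant steady state, and

$$
0<\liminf_{t\to\infty}\sqrt t\,n(t)\le\limsup_{t\to\infty}\sqrt t\,n(t)<\infty . \tag{3}
$$

**(B) Amplitude.** For $p\ge1/3$, let $\varpi$ be the probability that one pair on an otherwise empty lattice ends as a single particle. Then

$$
\lim_{t\to\infty}\sqrt{2\pi d\,t}\;n(t)=\frac1{2-\varpi},\qquad \frac{1-p}{2-p}\le\varpi\le1-p . \tag{4}
$$

**(C) Active phase.** There is $p_0(d)>0$ such that, if

$$
1-3p\ge C_*\sqrt{1-d}\qquad\text{or}\qquad p\le p_0(d), \tag{5}
$$

a translation-invariant steady state of positive density exists. In the first case its density lies between two absolute multiples of $1-3p$. Moreover $\Gamma\le e^{-cL}$ for large $L$, with $c=c(p,d)>0$.

We do not assume monotonicity in $p$. By (A) and (C), every value $p_c(d)$ at which active translation-invariant steady states appear or disappear is positive and satisfies

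$$
c_*\sqrt{1-d}\;\le\;1-3p_c(d)\;\le\;C_*\sqrt{1-d}. \tag{6}
$$

From now on time is measured in units of $1/d$. Put

$$
\varepsilon=(1-d)/d,\qquad a=1-3p,\qquad b=\varepsilon(1-p)/2,\qquad \mu=\varepsilon p,
$$

so that $2b-2\mu=\varepsilon a$. The occupation numbers are $\eta_x$. Write $\eta_A=\prod_{x\in A}\eta_x$, $P_x=\eta_x\eta_{x+1}$ and $T_x=P_x\eta_{x+2}$. The generator $\mathcal L=\mathcal S+\mathcal R$ consists of hopping and reactions. For $\langle f,\eta\rangle=\sum_xf_x\eta_x$, with $\Delta$ the lattice Laplacian,

$$
\mathcal L\langle f,\eta\rangle=\langle\Delta f,\eta\rangle+\sum_x\big[b(f_{x-1}+f_{x+2})-\mu(f_x+f_{x+1})\big]P_x-b\sum_x(f_x+f_{x+2})T_x. \tag{7}
$$

In a translation-invariant state, with $n_2=EP_0$ and $n_3=ET_0$, this gives the known equation

$$
\dot n=\varepsilon a\,n_2-2b\,n_3 . \tag{8}
$$

The signs $\lesssim$ and $\asymp$ hide absolute constants unless stated otherwise. Auxiliary symbols are local to each argument.

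## III. Mixing on a mesoscopic scale

Without reactions, $E\eta_A(t)=\sum_B\Pi_t(A,B)\eta_B(0)$, where $\Pi_t$ is the transition kernel of $k=|A|$ exclusion walkers [10]. We need $k\le6$ and two published results.

Andjel [11] proved that for pure hopping from a fixed configuration

$$
E\eta_{A\cup B}(t)\le E\eta_A(t)\,E\eta_B(t)\qquad(A\cap B=\emptyset). \tag{9}
$$

Delmotte [12] proved two-sided Gaussian bounds for the lazy random walk on a graph of bounded degree that satisfies volume doubling and the Poincaré inequality. After the shift $x_i\to x_i-i$, our walkers move on $\{x_1\le\dots\le x_k\}$. Sorting the coordinates maps $\mathbb Z^k$ onto this graph. It sends edges to edges and balls onto balls, with bounded multiplicity, so both hypotheses are inherited from $\mathbb Z^k$.

Put $\gamma^\alpha_t(x)=(1+t)^{-1/2}e^{-\alpha|x|/\sqrt{1+t}}$. Averaging over the Poisson number of steps gives, for ordered sets $A=\{x_i\}$, $B=\{y_i\}$ and each fixed $\alpha$,

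$$
\Pi_t(A,B)\lesssim\prod_i\gamma_t^\alpha(x_i-y_i),\qquad \Pi_{r^2}(A,B)\gtrsim r^{-k}\ \text{ if }\max_i|x_i-y_i|\le r. \tag{10}
$$

Take an integer $1\le r\le\varepsilon^{-1/2}$ and set $\tau=r^2$. Let $v(x)$ be the particle density in $[x-r,x+r]$. Let $e_j(x)\propto e^{-j|x|/r}$ be probability kernels, and put

$$
v_-=(v-4/r)_+,\qquad u=e_2*\eta+1/r .
$$

Then $v\lesssim u\lesssim e_2*v_-+1/r$. We claim that for the PCPD started from any configuration, with $u,v$ evaluated at time zero,

$$
\prod_{x\in A}\big(v(x)-3/r\big)_+\;\lesssim\;E\eta_A(\tau)\;\lesssim\;\prod_{x\in A}u(x). \tag{11}
$$

In particular $EP_x(\tau)\gtrsim v_-(x)^2$ and $ET_x(\tau)\gtrsim v_-(x)^3$.

For the lower bound, $\mathcal R\eta_B\ge-2k\mu\,\eta_B$ and $\mu\tau\le1$ give

$$
E\eta_A(\tau)\ge e^{-2k}\sum_B\Pi_\tau(A,B)\eta_B(0). \tag{12}
$$

There are at least $\prod_{x\in A}((2r+1)v(x)-5)_+$ ways to choose distinct occupied sites within distance $r$ of the points of $A$. Each set arises at most $k!$ times, and (10) applies to it.

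For the upper bound, a birth at $x\in B$ needs an occupied neighbour. If that neighbour lies outside $B$, the birth term is bounded by $b$ times the corresponding hopping gain term. Hence

$$
\mathcal L\eta_B\le(1+b)\mathcal S\eta_B+2kb\,\eta_B+b\sum_{x\in B}\eta_{B\setminus x}\big(P_{x+1}1_{x+1\in B}+P_{x-2}1_{x-1\in B}\big). \tag{13}
$$

We show by induction on $k$ that $E\eta_A(s)\lesssim\prod_{x\in A}(\gamma^\alpha_s*\eta(x)+1/r)$ for $s\le\tau$ and every $\alpha$. Integrate (13) by Duhamel's formula. The initial term is bounded by (10).

In the source term at time $s'$, the site $x$ is adjacent to another site of $B$. Summing over it therefore gives only a factor $O((1+s-s')^{-1/2})$. For the remaining sites use the induction hypothesis and $\gamma^{2\alpha}_{s-s'}*\gamma^{2\alpha}_{s'}\lesssim\gamma^\alpha_s$. The time integral supplies the missing factor $\varepsilon r\le1/r$. Taking $\alpha=3$ and $s=\tau$ proves (11).

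If the rules (1) hold only within distance $D$ of $A$, stop the walkers when they leave that region. Then (11) holds up to an error $O(e^{-cD/r})$.

## IV. Rigorous results

### A. Inactive phase

#### 1. Interval functions

We use an inequality version of the empty-interval and parity methods [13]. Let $N_m$ be the number of particles in $[1,m]$, and let $G_m=Eg(N_m)$ with $0\le g\le1$.

A hop across an end of the interval changes $g(N_m)$ by its second difference with respect to that endpoint. The only exception occurs when both sites of the bond are occupied. Therefore

$$
\dot G_m=2\Delta G_m+B_m+O\big((1+\varepsilon)n_2\big), \tag{14}
$$

$$
B_m=E\sum_{x=2}^{m-2}P_x\Big\{\mu\,[g(N_m-2)-g(N_m)]+\beta_x\,[g(N_m+1)-g(N_m)]\Big\}.
$$

Here $\beta_x\le2b$ is the birth rate of the pair. It equals $2b$ if $N_m=2$.

#### 2. The integrated pair density

The central step is to show that (2) implies

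$$
\int_t^\infty n_2(s)\,ds\le C(p,d)\,n(t). \tag{15}
$$

A triplet is created at rate at least $2b(n_2-n_3)$ and is destroyed at rate at most $2+4\mu$. With $\kappa=2b/(2+2b+4\mu)<1$, Eq. (8) yields

$$
\frac{d}{dt}(n-\kappa n_3)\le-(2b\kappa-\varepsilon a)\,n_2 .
$$

The second condition in (2) says that $2b\kappa>\varepsilon a$, so it implies (15). It covers all $a<\frac29(1-d)$. It therefore remains to treat small $\varepsilon$ and

$$
0\le a\le\vartheta/4,\qquad\vartheta=c_0\sqrt\varepsilon,
$$

for a small absolute constant $c_0$. Here $\mu\ge\varepsilon/4$ and $b\ge\varepsilon/3$.

Take $g(N)=(1-\vartheta)^N$ and $m=3+\lceil16/\varepsilon\rceil$. The second difference $g''$ lies in $[0,\vartheta^2]$. There are three contributions to $\dot G_m$.

- Translation invariance gives $\Delta G_m=E[\eta_0\eta_m\,g''(N_{m-1})]\ge0$. Hopping therefore contributes at least $-2\vartheta^2n_2$.
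- Pairs near the ends contribute at least $-6b\vartheta n_2\ge-\vartheta^2n_2$.
- Each interior pair contributes at least $(3\mu\vartheta^2-\varepsilon a\vartheta)E[P_xg]\ge\frac12\varepsilon\vartheta^2E[P_xg]$, because $(1-\vartheta)^{-2}\ge1+2\vartheta+3\vartheta^2$.

Put $n_3^*=\sup_{y\ne0,1}E\eta_0\eta_1\eta_y$. Since $g\ge1-\vartheta N$ and $E[P_xN_m]\le2n_2+mn_3^*$, we obtain

$$
\vartheta^{-2}\dot G_m\ge n_2-9\vartheta m\,n_3^* . \tag{16}
$$

Next we compare $n_3^*$ with $n_3$. Let $r=\lfloor\varepsilon^{-1/2}\rfloor$ and $V=e_2*v_-$. Let $\hat E$ denote pure hopping for a time $\tau$ from the configuration at time $t$. By (9) and (10),

$$
\hat E[P_0\eta_y]\lesssim\hat E[P_0]\,\big(V(y)+1/r\big),\qquad\hat E[P_0]\lesssim\big(V(0)+1/r\big)^2 .
$$

Separating the cases $V(y)\le1/r$ and $V(y)>1/r$ gives

$$
\hat E[P_0\eta_y]\lesssim\hat E[P_0]/r+V(0)^3+V(y)^3 .
$$

By (12), Jensen's inequality and (11), the mean of the right side is $\lesssim(n_2/r+n_3)(t+\tau)$.

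Now integrate (13) with $k=3$ over a time $\tau'=\tau/(1+b)$. The mean of its source is at most $4bn_2$, and the source vanishes unless two walkers are adjacent. Thus

$$
n_3^*(t+\tau')\lesssim\Big(n_3+\frac{n_2}r\Big)(t+\tau)+\varepsilon\int_0^{\tau'}\frac{n_2(t+s)\,ds}{\sqrt{1+\tau'-s}} . \tag{17}
$$

Let $J=\int_{t_0}^{t_1+\tau}n_2$. By (8), $\int_{t_0}^{t_1+\tau}n_3\lesssim n(t_0)/\varepsilon+aJ$. Since $a\le1/r$, Eq. (17) gives

$$
\int_{t_0+\tau'}^{t_1+\tau'}n_3^*\lesssim n(t_0)/\varepsilon+J/r .
$$

Integrate (16) over this last interval. Use $\vartheta m\lesssim c_0r$, $1-G_m\le\vartheta mn$ and $\dot n\le\varepsilon n$. The result is

$$
J\le Cc_0J+C(\varepsilon)\,n(t_0)+\int_{t_1+\tau'}^{t_1+\tau}n_2 ,
$$

with $C$ absolute. Choose $Cc_0\le1/2$. The last integral is at most $\tau$, so $n_2$ is integrable. That integral then tends to zero as $t_1\to\infty$, which proves (15).

#### 3. Density decay

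Constants may now depend on $p$ and $d$. By (8) and (15), $n(t)\lesssim n(s)$ for $t\ge s$.

Suppose $g(0)=0$ and $g(1)=1$, so that $G_0=0$ and $G_1=n$. For $K\ge1$ put $Q=\sum_{m\ge1}e^{-m/K}G_m$ and $\omega=4(\cosh K^{-1}-1)$. Summation by parts in (14) gives

$$
\dot Q=\omega Q-2n+\sum_me^{-m/K}B_m+O(Kn_2). \tag{18}
$$

For $g(N)=1_{N\ge1}$ we have $B_m\le0$, and hence $\int_0^\infty e^{-\omega t}n\,dt\lesssim K$. The choice $K=\sqrt t$ gives $n(t)\lesssim t^{-1/2}$. This bound holds for every translation-invariant initial state, so it also excludes active steady states.

For the lower bound put $\alpha=(1-p)/(2-p)$ and

$$
g(0)=0,\qquad g(2j+2)=\alpha,\qquad g(2j+1)=\alpha+(1-\alpha)p^j\qquad(j\ge0). \tag{19}
$$

The expression in braces in $B_m$ is then nonnegative:

- For $N=2$ it equals $\varepsilon p[(1-p)(1-\alpha)-\alpha]=0$.
- For even $N\ge4$ only the nonnegative birth term remains.
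- For $N=2j+1\ge3$ it equals $(1-\alpha)p^j(2b-\beta_x)$.

Take $k$ disjoint intervals, and let $F$ be the mean of the product of their factors $1-g(N)$. The argument for (14) gives $\dot F\le\sum_i\Delta_iF+Ckn_2$, where the sum runs over the $2k$ endpoints.

Space the endpoints $A\sqrt t$ apart. Run independent random walks from them, backwards from time $t$ to a fixed time $s$. Except with probability $O(k/A)$, their spacings stay above $A\sqrt t/2$.

At time $s$ the lattice is almost surely nonempty, since some of the infinitely many initial particles have not yet been touched by any event. By translation invariance, long intervals are then occupied with probability tending to one. Therefore

$$
\limsup_{t\to\infty}\Pr(\text{all $k$ intervals are empty})\le(1-\alpha)^k+Ck/A+Ck\int_s^\infty n_2 .
$$

Letting $s$, $A$ and $k$ tend to infinity in this order, we find

$$
\lim_{A\to\infty}\limsup_{t\to\infty}\Pr\big(N_{\lceil A\sqrt t\rceil}(t)=0\big)=0. \tag{20}
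$$

This gives the lower bound in (3) and completes (A). Statement (B) is proved in Appendix A.

### B. Active phase

We compare with oriented percolation, as in Refs. [7,14]. Our block events are not determined by the Poisson clocks in a bounded number of blocks. We therefore estimate them under the worst boundary conditions.

Call a process on $\Lambda=[-8\ell,8\ell]$ *driven* if it follows (1) while the two sites on either side of $\Lambda$ are set by an arbitrary non-anticipating rule. The PCPD observed in $\Lambda$ is driven. Define windows $I_j=[(2j-1)\ell,(2j+1)\ell)$.

Fix a small absolute $\delta>0$. For each case of (5), Appendices B–D provide a length $\ell$, a time $t_*$, a product measure $\nu$ and a notion of a *good* window. Goodness depends on the sites within distance $\ell$ of the window and requires at least two particles there. Every driven process satisfies the following.

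1. From any initial state, the probability that $I_0$ is good at $t_*$ but one of $I_{\pm1}$ is not good at $2t_*$ is at most $\delta$.
2. From $\nu$, with probability at least $1-\delta$, $I_0$ is good at time $0$ and both $I_{\pm1}$ are good at $t_*$.

These bounds multiply over separated boxes. To see this, let $\mathcal L^\beta$ be the generator in $\Lambda$ with boundary values $\beta$. Solve the finite system of differential equations

$$
-\partial_tU=\max_\beta\mathcal L^\beta U
$$

backwards from the indicator of failure at $2t_*$. At time $t_*$ multiply $U$ by the indicator that $I_0$ is good, and continue to time $0$.

The maximizing rule defines a driven process whose failure probability is $U(0,\cdot)$. Hence $U(0,\cdot)\le\delta$. Under any rule, $U(t,\eta(t))$ is a nonnegative supermartingale, provided the indicator recorded at $t_*$ is kept as a factor afterwards. No single transition changes two separated boxes, so the product of their supermartingales is again a supermartingale. Thus $k$ separated boxes all fail with conditional probability at most $\delta^k$. Property 2 is treated in the same way, using independence under $\nu$.

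For $i\ge0$ and $j+i$ even, call $(j,i)$ closed if $I_j$ is good at $it_*$ but one of $I_{j\pm1}$ is not good at $(i+1)t_*$. Call $(j,0)$ closed also if $I_j$ is initially not good. Sort the sites by $j$ modulo 10. Within one class, boxes on the same level are separated, and different levels use non-overlapping time intervals. Starting from $\nu$, every finite set $S$ therefore satisfies

$$
\Pr(\text{all sites of $S$ are closed})\le\delta^{|S|/10}. \tag{21}
$$

The standard contour argument [14] needs only (21). There are at most $4\cdot3^m$ contours of length $m$ from a given point, and each requires at least $m/8$ closed sites. For small $\delta$, every site is thus joined to level $0$ by an open path with probability at least $1/2$. In a strip of $J$ columns, with $J$ large, an open path reaches level $i$ with probability at least $1-(i+1)e^{-J}$.

Windows along an open path are good. Hence $n(it_*)$ is bounded below, and $\dot n\ge-2\mu n$ extends the bound to all times. Any limit point of the time-averaged distributions is then a translation-invariant steady state of positive density [10].

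In the first case of (5), the appendices give $n(it_*)\gtrsim a$, $n\lesssim a$, $|\dot n|\lesssim\varepsilon a^3$ and $t_*\asymp1/(\varepsilon a^2)$. The time-averaged density is therefore $\asymp a$.

### C. Analysis of the gap

The generator of the open chain is block triangular, with sectors $N=0$, $N=1$ and $N\ge2$. By the Perron–Frobenius theorem, $\Gamma$ is at most the exponential decay rate of $\max_\eta\Pr_\eta(N(t)\ge2)$. For $p=0$ this rate is zero, so let $p>0$.

The strip estimate provides a configuration from which $N\ge2$ persists up to time $e^{cL}$ with probability at least $1/2$. Any state with $N\ge2$ reaches this configuration in $O(L^2)$ moves. It does so in unit time with probability at least $e^{-CL^3}$, where $c,C$ depend on $p,d$. Repeating the two steps gives

$$
\Gamma\le(CL^3+\ln2)\,e^{-cL},
$$

which completes (C).

## V. Discussion

The PCPD has both phases for every $0<d<1$, and its critical line reaches the mean-field point with a square-root singularity. The pair approximation of Ref. [2], which gives $p_c=1/3$ for all $d>1/7$, misses this behaviour. Park's critical points [5] at $d=0.9$, $0.95$ and $0.99$ give $(1/3-p_c)/\sqrt{1-d}\approx0.32$, $0.34$ and $0.37$. We have not proved that this ratio converges, and our constants are not optimized.

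Heuristically, the exponent comes from comparing two rates. The mean-field state has density of order $a$ and relaxes at rate $\varepsilon a^2$. Reaction noise proportional to the density acts, in one dimension, at rate $\varepsilon^2$. The two balance at $a\asymp\sqrt\varepsilon$.

Pure annihilation gives $1/2$ for the limit in (4), and pure coagulation gives $1$. The PCPD value lies strictly between them and tends to $1/2$ as $p\to1$. The amplitude is therefore not universal. It is that of a mixed annihilation–coagulation process [15] with coagulation probability $\varpi$.

The one-particle sector alone gives $\Gamma\le\pi^2d/L^2$ for every $p$, in the original time units. The estimates $\theta<2$ of Ref. [2] therefore cannot describe the lowest gap, $\Gamma\sim L^{-\theta}$, for arbitrarily large $L$. This does not restrict the dynamical exponent of critical clusters. Uniqueness of the transition and its universality class remain open.

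## Appendix A: The decay amplitude

Let $p\ge1/3$. Constants may depend on $p$, $d$ and the test functions.

For a single pair, the particle number is a nonnegative supermartingale by (7), so it eventually stops changing. By recurrence its final value $Z$ is $0$ or $1$. The first reaction is an annihilation with probability $p$, and the function (19) of the particle number is a bounded submartingale. These two facts give the bounds on $\varpi$ in (4).

Put $q=\varpi-1\in(-1,0)$, so that $Eq^Z=q^2$. We use the duality function of mixed annihilation and coagulation [15],

$$
g(N)=(1-q^N)/(1-q).
$$

Let $G(t,\lambda)$ be a weak-* limit point of $G_{\lfloor\lambda K\rfloor}(tK^2)$ as $K\to\infty$. We first show that $\partial_tG=2\partial_\lambda^2G$.

**Reduction to the reaction jumps.** Take smooth compactly supported functions $\phi$ on $(0,\infty)^2$ and $\psi$ on $\mathbb R$, with $\int\psi=1$. Set

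$$
\Psi_t=K^{-2}\sum_{x,m}\psi(x/K)\,\phi(t/K^2,m/K)\,g\big(N(x,x+m]\big).
$$

Since $\Psi$ vanishes at early and late times,

$$
0=\int(\partial_t+\mathcal S)\Psi_t\,dt+\mathcal M+S .
$$

Here $\mathcal M$ is the hopping martingale and $S$ is the sum of the jumps at reactions.

Move the endpoint differences onto $\psi\phi$. The integral becomes a bounded variable plus a pair term, whose $L^1$ norm is $O(1/K)$ by (3) and (15). Its mean tends to $\iint G\,(\partial_t+2\partial_\lambda^2)\phi$. The martingale has jumps $O(1/K)$ and variance $O(1)$. Thus $S$ is uniformly integrable, and we must show that $ES\to0$.

**Reactions come from isolated pairs.** Realize hopping by stirring, so that site contents follow labelled paths. Give each bond a clock of rate $\varepsilon$. Call a ring at an occupied pair a reaction, and draw its type independently.

Choose a box $W\times[\gamma K^2,K^2/\gamma]$, with $W=[-K/\gamma,K/\gamma]$, that contains well inside it all sites and times relevant to $\Psi$. Watch a path from the first time $\ge\gamma K^2/2$ at which it carries a particle in $2W$, and keep watching it afterwards.

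Particles present at time $\gamma K^2/2$ or born later have density $O(1/K)$. Up to time $2K^2/\gamma$, the mean numbers of watched paths and of their reactions in $2W$ are therefore $O(1)$.

From any stopping time on, distinct stirring paths scale to independent Brownian motions. Along a subsequence we may assume, by Skorokhod's representation, that the rescaled paths and reaction points converge almost surely. Planar Brownian motion does not hit points. Hence two different pairs of limit paths are never in contact simultaneously at a time later than their starting times. This also excludes triple meetings.

Group the reactions by their limit point, and consider a group that meets the box. Any particle within $o(K)$ of its first reaction has been watched for a time of order $K^2$. Otherwise it would have been born in an earlier reaction of the same group. So the reacting pair has no third particle nearby, and no other such group has the same limit time. Each group is therefore the history of an isolated pair.

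**Cancellation.** Let $\sigma_1$ be the first reaction time in the box, and let $\sigma_{j+1}$ be the first one after $\sigma_j+K^{1/4}$. Let $Z_j$ be the number of particles that the reacting pair alone would leave after the time $K^{1/4}$, using the same clocks. During this time all watched paths move $o(K)$. Hence, in probability,

$$
S=\sum_jF_j\,(q^{Z_j}-q^2)+o(1).
$$

Here $F_j=-(1-q)^{-1}K^{-2}\sum\psi\phi\,q^{N-2}$, summed over the intervals containing the pair just before $\sigma_j$.

The terms are bounded, their conditional means are uniformly $o(1)$, and their expected number is $O(1)$. Their sum is thus an $L^2$-bounded martingale plus a term that vanishes in $L^1$. Uniform integrability gives $ES\to0$.

**The density.** We have shown that $G$ is a bounded solution of the heat equation. By (3), $G\lesssim\lambda/\sqrt t$. Applying (20) to many subintervals shows that $G\to1/(1-q)$ as $\lambda/\sqrt t\to\infty$. Every limit point is therefore

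$$
G(t,\lambda)=(1-q)^{-1}\operatorname{erf}\big(\lambda/\sqrt{8t}\big).
$$

Use (18) with $\lambda K$ in place of $K$, together with $|B_m|\lesssim mn_2$. This gives

$$
\frac2K\int_{\gamma K^2}^{K^2}n\,dt=\frac\omega K\int_{\gamma K^2}^{K^2}Q\,dt+O\big(\lambda+\lambda^2\gamma^{-1/2}\big).
$$

As $K\to\infty$ and then $\lambda\to0$, the right side tends to $2\int_\gamma^1\partial_\lambda G(t,0)\,dt$. Letting $\gamma\to0$ and using (3), we obtain $\int_0^tn\sim(1-q)^{-1}\sqrt{2t/\pi}$. By (8), $n$ is nonincreasing, so this relation may be differentiated. That proves (4).

## Appendix B: An upper bound on the density

In this appendix and the next, $M=a/\sqrt\varepsilon$ is large. Put

$$
R=M/a^2,\qquad r=\lceil\sqrt R\,\rceil,\qquad\ell=\lceil\kappa_0R\rceil,
$$

with an absolute constant $\kappa_0\ge2$ fixed in Appendix C. Then $\varepsilon a^2R^2=1$, $ar\asymp\sqrt M$ and $\varepsilon r^2\asymp1/M$. All scales are bounded by powers of $r$. The boundary errors in (11) and in the tails of $e_j$ are $O(e^{-cr})$ and are omitted.

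We prove that every driven process satisfies

$$
E\eta_A(t)\lesssim a^{|A|}\qquad(|A|\le4,\ A\subset[-6\ell,6\ell]) \tag{22}
$$

for $t\ge\ell^2$. If it starts from the product measure $\nu$ of density $a$, then (22) holds for all $t\ge0$.

Define

$$
\rho(t,x)=\min\{(7\ell-|x|)_+,R,\sqrt t\},\qquad h=\frac1{1+\sqrt\varepsilon\,\rho},\qquad m=1+\sup_{t,x}\frac{\|u(t,x)\|_4}{h(t,x)} .
$$

Here $\|\cdot\|_4$ is the probabilistic norm. Since $h\ge a/2$, $m$ is finite. By (11) and Hölder's inequality, it suffices to show $m\lesssim1$.

Fix $(t,x)$ and its values $\rho,h$. We may assume $\sqrt\varepsilon\rho\ge2$, since otherwise $u\lesssim h$. Let $\sigma=\gamma^2\rho^2$ with $\gamma$ small. Take a smooth cutoff $0\le\chi\le1$ on the scale $\rho$, with $\chi(x)=1$ and support in $|y-x|\le\rho/2$. For $t-\sigma\le s\le t$ set

$$
f_s=e_1*\big(\chi\,\Pi_{t-s}(x,\cdot)\big),\qquad X_s=\langle f_s,\eta(s)\rangle,\qquad y(s)=EX_s^4 .
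$$

The function $1/h$ is $\sqrt\varepsilon$-Lipschitz in space, and $\sqrt\varepsilon\le1/r$. Let $g$ be supported within distance 1 of the support of $\chi$. At times in $[t-\sigma-\tau,t]$, Minkowski's inequality then gives

$$
\Big\|\sum(e_1*|g|)\,u^j\Big\|_{4/j}\lesssim(mh)^j\sum|g|\qquad(j=1,2). \tag{23}
$$

Also $e_2*f\asymp f$, $\sum f\le1$ and $\max f\lesssim r^{-1}\sum f\le\sum fu$. There are three contributions to $\dot y$.

**Reaction drift.** By (7) and $1/r\le a$,

$$
\mathcal RX\le C\varepsilon a\sum fP-\tfrac13\varepsilon\sum fT .
$$

Put $Y_j=\sum fv_-^j$ at time $s-\tau$. Expand $X^3$ and apply (11). In the upper bound, coinciding sites are handled by the estimate on $\max f$. In the lower bound they only help. With Jensen's inequality,

$$
E\Big[X^3\sum fP\Big]\lesssim E\big[(Y_1+r^{-1})^3(Y_2+r^{-2})\big],\qquad E\Big[X^3\sum fT\Big]\gtrsim E[Y_1^3Y_3].
$$

We have $Y_2^2\le Y_1Y_3$, $Y_1^3\le Y_3$ and $EY_2\lesssim m^2h^2$. Young's inequality then bounds the contribution by $-c\varepsilon EY_1^6+C\varepsilon m^2h^6$. Equation (11) also gives $y^{3/2}\lesssim EY_1^6+a^6$.

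**Cutoff.** We have $(\partial_s+\Delta)f=e_1*g$ with $\sum|g|\lesssim\rho^{-2}+\rho^{-1}(t-s)^{-1/2}$. By (23), the time integral of this contribution is $O(\gamma)(mh)^4$.

**Fluctuations.** A jump $\xi$ of $X$ leaves a Taylor remainder $\lesssim(X+1/r)^2\xi^2$. Put $\theta=t-s+r^2$. Then $\max f\lesssim\theta^{-1/2}$, and $(\nabla f)^2\le e_1*g$ for some $g\ge0$ as in (23) with $\sum g\lesssim\theta^{-3/2}$. By (11) and (23), hops and reactions contribute

$$
\lesssim\theta^{-3/2}(mh)^3+\varepsilon\,\theta^{-1/2}(mh)^4 .
$$

The time integral is $\lesssim(mh)^3/r+\varepsilon R(mh)^4\lesssim M^{-1/2}(mh)^4$.

Now use $y^{3/2}\ge\lambda y-\lambda^3$ with $\lambda=h^2/\gamma^3$, for which $\varepsilon\lambda\sigma\asymp1/\gamma$. Since $y(t-\sigma)\lesssim(mh)^4$, integration gives

$$
\frac{\|u(t,x)\|_4^4}{h^4}\lesssim1+\frac{y(t)}{h^4}\lesssim\big(e^{-c/\gamma}+\gamma+M^{-1/2}\big)m^4+C(\gamma)\,m^2 .
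$$

Take the supremum, with $\gamma$ small and $M$ large. This proves $m\lesssim1$.

For the initial measure $\nu$, the induction of Section III gives $E\eta_A(t)\lesssim a^{|A|}$ for $t\le\tau$, since each source term costs $\varepsilon r\le a$. Omit $\sqrt t$ from $\rho$ and integrate from $\max(\tau,t-\sigma)$. The rest of the proof is unchanged.

## Appendix C: Spreading at fast diffusion

Let $\kappa$ be small and $k=\lceil\kappa\ell\rceil$. Put $\psi(y)=(k-|y|)_+/k^2$ and $w=\psi*\eta$. For a small absolute constant $\zeta$, call a window $I$ good if

$$
\sum_{x\in I}\min(w(x),\zeta a)\ge\zeta a\ell .
$$

Below, $o(1)$ refers to $M\to\infty$ at fixed $\kappa$, uniformly in $a\le1$. Under $\nu$ a window is good with probability $1-o(1)$, because $ak\to\infty$.

Assume that (22) holds for $t\ge0$. We find $t_*\asymp\ell^2$, with $t_*\ge\ell^2$, such that

$$
\Pr\big(I_0\text{ good at }0,\ \text{one of }I_{\pm1}\text{ not good at }t_*\big)\lesssim\kappa^{1/6}+o(1). \tag{24}
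$$

Together with Appendix B, this gives properties 1 and 2 of Section IV B.

**Comparison of local densities.** Let $\sigma=\kappa\ell^2\le t$, $|x|\le5\ell$ and $|y-x|\le k$. We claim that

$$
E|u(t,y)-w(t,x)|+E|v_-(t,y)-w(t,x)|\lesssim a\big(\sqrt\kappa+o(1)\big). \tag{25}
$$

Up to $O(1/r)$, each difference is $\langle f,\eta(t)\rangle$, where $\sum f=0$, $\sum_z|z-x||f_z|\lesssim\kappa\ell$ and $\sum f^2\lesssim1/r$. Apply (7) to $\chi\,\Pi_{t-s}f$ for $t-\sigma\le s\le t$. Here $\chi$ is a smooth cutoff that equals 1 on $[-5.5\ell,5.5\ell]$ and is supported in $[-5.9\ell,5.9\ell]$. By (22), the resulting terms obey these bounds.

- The initial term has mean modulus $\lesssim a\kappa\ell/\sqrt\sigma=a\sqrt\kappa$.
- The cutoff term has mean modulus $\lesssim a\sqrt\sigma/\ell=a\sqrt\kappa$.
- The reaction term has mean modulus $\lesssim\varepsilon a^3\sigma+\varepsilon a^2\sqrt\sigma\lesssim a(\kappa+o(1))$.
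- The martingale has variance $\lesssim a/r+\varepsilon a^2\sqrt\sigma=o(a^2)$.

This proves (25). All three densities have $L^4$ norm $O(a)$. By interpolation, their differences have $L^2$ norm $O(a\iota)$, where $\iota=\kappa^{1/6}+o(1)$.

**A spreading profile.** Let $\varphi=1$ for $|x|\le3\ell$, $\varphi=0$ for $|x|\ge4\ell$, and $\varphi=\cos^2[\pi(|x|-3\ell)/2\ell]$ in between. With $\lambda=2(1-\cos(\pi/\ell))$, we have, wherever $\varphi>0$,

$$
\Delta\varphi\ge\lambda(\tfrac12-\varphi)\ge\lambda(\varphi-2\varphi^2).
$$

If $I_0$ is initially not good, set $z\equiv0$. Otherwise start from $z=\min(w,\zeta a)1_{I_0}$ and solve the heat equation with zero boundary values at $\pm5\ell$. At time $\ell^2$ we have $z\ge c_1\zeta a$ on $[-4\ell,4\ell]$, with $c_1<1$ absolute.

At that time lower $z$ to $c_1\zeta a\varphi$. Continue with $z=c_1\zeta a\,e^{\lambda(t-\ell^2)}\varphi$ until the time $t_*$ at which $z=\zeta a\varphi$. Given $\zeta$ and $c_2>0$, a sufficiently large $\kappa_0$ ensures that

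$$
(\partial_t-\Delta)z\le c_2\varepsilon az^2\qquad\text{wherever }z>0 .
$$

**The deficit.** Put $W=(z-w)_+$ and $\Phi=\sum_xW^2$. Initially $\Phi=0$, and lowering $z$ does not increase $\Phi$. Since $\sum W\Delta(z-w)\le0$,

$$
\frac d{dt}E\Phi\le2E\sum_xW\big(c_2\varepsilon az^2-\mathcal Rw\big)+C\ell\Big(\frac a{k^3}+\frac{\varepsilon a^2}k\Big). \tag{26}
$$

The last term is the quadratic variation and is $o(\varepsilon a^4\ell)$. By (7), $\mathcal Rw\ge\varepsilon\,\psi*(aP-T)$ up to an error of mean modulus $O(\varepsilon a^2/k)=o(\varepsilon a^3)$.

For $t\ge2\sigma$ put $w'=w(t-\tau)$ and $W'=(z(t)-w')_+$. Equation (22) gives $\|\psi*P\|_2\le C(\kappa)a^2$. Estimating the drift and the martingale of $w$, we find

$$
\|w-w'\|_2\le C(\kappa)\Big[\tau\Big(\frac{\sqrt a}{R^2}+\varepsilon a^2\Big)+\Big(\frac{\tau a}{R^3}+\frac{\tau\varepsilon a^2}R\Big)^{1/2}\Big]\le C(\kappa)\frac{a^2}M .
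$$

Since $T\le P$, the Cauchy–Schwarz inequality shows that replacing $W$ by $W'$ costs $o(\varepsilon a^4)$ per site.

Now condition on time $t-\tau$, and use (11) followed by (25). With absolute constants $c_3,C_3$ coming from (11),

$$
E[W\mathcal Rw]\ge\varepsilon E\big[W'(c_3aw'^2-C_3w'^3)\big]-O(\varepsilon a^4\iota).
$$

Choose $\zeta=\min(1/2,\,c_3/2C_3)$ and $c_2=c_3/2$. Where $W'>0$ we have $w'<z\le\zeta a$. There $c_3aw'^2-C_3w'^3\ge c_2aw'^2$ and $z^2-w'^2\le aW'$. Hence

$$
\frac d{dt}E\Phi\lesssim\varepsilon a^2E\Phi+\varepsilon a^4\ell\,\iota .
$$

For $t\le2\sigma$ the right side of (26) is $O(\varepsilon a^4\ell)$ by (22), which contributes $O(\kappa a^2\ell)$. Since $\varepsilon a^2t_*\lesssim1$, Gronwall's inequality gives $E\Phi(t_*)\lesssim a^2\ell\iota$.

On the event in (24), one of the windows has $\sum W\ge\zeta a\ell$, so $\Phi(t_*)\ge\zeta^2a^2\ell/2$. Markov's inequality proves (24). Choosing first $\kappa$ small and then $M$ large fixes $C_*$.

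## Appendix D: Spreading at small annihilation rate

Fix $d$ and let $p\le1/3$. Call a window good if it contains at least $\ell$ particles. Let $\nu$ be the full lattice and $t_*=\ell^{3/2}$. Properties 1 and 2 follow if, from any state with $I_0$ good, both $I_{\pm1}$ are good at $t_*$ with probability at least $1-\delta$.

First suppress annihilations. With $\varphi$ as in Appendix C, put $X=\langle\varphi,\eta\rangle$ and $\Sigma=\sum\varphi$. Initially $X\ge\ell$, and births increase $X$. The hopping contribution has drift and variance $O(t/\ell)$. With probability tending to one as $\ell\to\infty$, its modulus stays below $\ell/8$ until $t_*$. In particular $X$ stays above $\ell/2$.

Divide the interval $\{\varphi\ge1/32\}$ into cells of 32 to 64 sites. Suppose that no two adjacent cells together contain two particles and a hole. Then either all cells are full, so that $X\ge\Sigma-\ell/16$, or each contains at most one particle, so that $X<\ell/2$.

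Thus, while $\ell/2\le X<\Sigma-\ell/16$, a bounded sequence of hops followed by a birth adds at least $1/32$ to the birth contribution. This happens within unit time with conditional probability at least $c(d)>0$.

Since $t_*\gg\ell$, with probability tending to one $X$ reaches $\Sigma-\ell/16$ before $t_*$. Then $X(t_*)\ge\Sigma-\ell/2$. At most $\ell/2$ sites of $[-3\ell,3\ell]$ are empty, so both $I_{\pm1}$ are good.

Fix $\ell$ so that the failure probability is below $\delta/2$. The probability that any annihilation clock affecting $\Lambda$ rings before $t_*$ is $O(\varepsilon p\,\ell t_*)$. This is below $\delta/2$ for $p\le p_0(d)$, with $p_0(d)>0$.

## References

1. M. J. Howard and U. C. Täuber, J. Phys. A **30**, 7721 (1997).
2. E. Carlon, M. Henkel and U. Schollwöck, Phys. Rev. E **63**, 036101 (2001); cond-mat/9912347.
3. M. Henkel and H. Hinrichsen, J. Phys. A **37**, R117 (2004).
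4. R. D. Schram and G. T. Barkema, arXiv:1202.4930.
5. S.-C. Park, Phys. Rev. E **90**, 052115 (2014); arXiv:1202.6024.
6. A. Sturm and J. M. Swart, Ann. Appl. Probab. **25**, 1616 (2015).
7. R. Durrett and C. Neuhauser, Ann. Probab. **22**, 289 (1994).
8. R. Durrett, arXiv:2608.29878.
9. N. Konno, J. Theor. Probab. **8**, 833 (1995).
10. T. M. Liggett, *Interacting Particle Systems*, Springer (1985), Chapters I and VIII.
11. E. D. Andjel, Ann. Probab. **16**, 717 (1988).
12. T. Delmotte, Rev. Mat. Iberoamericana **15**, 181 (1999).
13. T. O. Masser and D. ben-Avraham, Phys. Rev. E **63**, 066108 (2001), and references therein.
14. R. Durrett, Ann. Probab. **12**, 999 (1984).
15. B. Garrod, M. Poplavskyi, R. Tribe and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018); for the earlier equivalence of the two reactions, M. Henkel, E. Orlandini and G. M. Schütz, J. Phys. A **28**, 6335 (1995).
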